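\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[A non-periodic cubic vector]{A cubic vector whose multidimensional continued fraction is not periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagrange proved that every real quadratic irrational has an eventually periodic continued fraction. We show that the corresponding statement for cubic fields is false for the Reverse algorithm of Arnoux and Labb\'e. The expansion of $(1,\sqrt[3]{2},\sqrt[3]{4})$ is not eventually periodic, and in each real cubic field the bases with eventually periodic expansion have density zero. We also show that every real number field of degree at least four has bases on which Selmer's division algorithm is not eventually periodic. In the appendix we prove that these bases have density one when the degree is even.
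\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periodicity in degree three}

Multidimensional continued fractions go back to an attempt of Jacobi, prompted by a question of Hermite, to extend the following theorem to numbers of higher degree.

\begin{thm}[Lagrange]\label{t:Lagrange}
If $(x_1,x_2)$ is a positive $\QQ$-basis of a real quadratic field, then the sequence of quotients in Euclid's algorithm for $(x_1,x_2)$ is eventually periodic.
\end{thm}

Many generalizations of Euclid's algorithm to $n\geq 3$ numbers have been proposed since; see \cite{Sch00}. Each comes with a \emph{periodicity problem}: is the expansion of every basis of a real number field of degree $n$ eventually periodic?

Most of what is known is on the positive side. Every real number field has some basis with a periodic Jacobi--Perron expansion \cite{PD84}. Karpenkov \cite{Kar21,Kar26} has constructed algorithms which are periodic on all cubic vectors, but these take the Galois conjugates of the vector as additional input. For the Jacobi--Perron algorithm, which sees only the vector, the answer is conjectured to be negative \cite[Problem 1]{Kar21}. The difficulty in proving such a statement is that there is no a priori bound on the period, so that computing digits cannot rule out periodicity.

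We settle the periodicity problem for two algorithms. The first is the \emph{Reverse algorithm} of Arnoux and Labb\'e \cite{AL18}, whose convergence is studied in \cite{ILT26}. It acts on triples of positive numbers. If one of the numbers exceeds the sum of the other two, this sum is subtracted from it. Otherwise the triple is replaced by
\[
\tfrac12\,(-x_1+x_2+x_3,\ x_1-x_2+x_3,\ x_1+x_2-x_3).
\]
We call a vector \emph{triangular} if each coordinate is strictly less than the sum of the other two.

\begin{thmA}
Let $K\subset\RR$ be a cubic field that does not embed in $\QQ_2$. Let $x$ be a basis of $K$ such that both $x$ and its dual basis for the trace form are triangular. Then the Reverse expansion of $x$ is not eventually periodic. In particular, this holds for $x=(1,\sqrt[3]{2},\sqrt[3]{4})$.
\end{thmA}

\begin{rk}\label{r:main}
\begin{enumerate}
\item The failure is not caused by a lack of convergence. The algorithm converges weakly almost everywhere, and the vectors with periodic expansion are dense (Remark \ref{r:dense}).
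\item We know of no earlier proof that a cubic basis has a non-periodic expansion, either for this algorithm or for any of the classical almost everywhere convergent algorithms.
\item The closest earlier results that we know concern $p$-adic continued fractions in one variable. Lagrange's theorem fails for the algorithm of Schneider \cite{dW88} and for that of Ruban \cite{Oot17,CVZ19}. There an algorithm defined at a finite place is obstructed at the real place. We use the same principle with the roles of the places exchanged.
\end{enumerate}
\end{rk}

\subsection{Counting periodic bases}

The hypothesis on $K$ is needed only to make the examples explicit. Fix one basis $\omega$ of $K$. Up to scaling, every basis is $g\omega$ for an integer matrix $g$, and we order the bases by the size of $g$ (Definition \ref{d:density}).

\begin{thmB}
In every real cubic field, the positive bases whose Reverse expansion is eventually periodic have density zero.
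\end{thmB}

\subsection{Periodicity in higher degrees}

The second algorithm is \emph{Selmer's division algorithm}, also called the multiplicative Selmer algorithm \cite{Sel61,Sch00,Kop12}. It replaces the largest of $n$ positive numbers by its remainder modulo the smallest. For $n=2$ it is Euclid's algorithm. Its periodic expansions are studied in \cite{Kop12}; to our knowledge it was not known whether every basis of a number field has one.

\begin{thmC}
Let $K\subset\RR$ be a number field of degree $n\geq4$. The bases of $K$ whose expansion by Selmer's division algorithm is not eventually periodic have positive lower density. If $n$ is even, they have density one.
\end{thmC}

An example is $(\alpha^3,\alpha^2,\alpha,1)$ with $\alpha=\sqrt2+\sqrt3$; see Remark \ref{r:example}.

Our methods have definite limits. Theorems A and B use the fact that one matrix of the Reverse algorithm has determinant $2$. Selmer's matrices are unimodular, but the proof of Theorem C needs more conjugates than a cubic field has. We prove nothing about the Jacobi--Perron algorithm. In particular, the following questions are left open.

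\begin{qst}
Is there a cubic basis on which Selmer's division algorithm is not eventually periodic?
\end{qst}

\begin{qst}
Can one decide whether a given cubic basis has an eventually periodic Reverse expansion?
\end{qst}

\subsection{Outline}

A basis with a purely periodic expansion is the Perron--Frobenius eigenvector of a product $P$ of the matrices of the algorithm (Lemma \ref{l:periodic}). Its images at the other places of the field are then also eigenvectors of $P$. Our strategy is to find a restriction on these other eigenvectors that holds for all products $P$, of any length, and then to violate it.

For the Reverse algorithm the restriction is $2$-adic. If the matrix of determinant $2$ occurs in $P$, then exactly one eigenvalue of $P$ is not a $2$-adic unit, and the matching eigenvector of $P^T$ is determined by the digits (\S\ref{s:2adic}). This is useful only if we know that a digit we have observed belongs to the period rather than the preperiod. So we first prove, in \S\ref{s:reduced}, a version of Galois's theorem on purely periodic continued fractions. Theorem A follows. In \S\ref{s:density} we deduce Theorem B from the asymptotic independence of real and $2$-adic conditions on an integer matrix.

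For Selmer's algorithm the restriction is archimedean. After a change of signs, the inverses of its matrices are nonnegative, either on $\RR^n$ or on $\Lambda^2\RR^n$. In \S\ref{s:Selmer} we apply Perron--Frobenius theory a second time, to these inverses, and choose the basis so that two different sets of conjugates would have to produce the same eigenvector.

\tableofcontents

\section{Definitions and background}\label{s:background}

Vectors are columns, and $\RR^n_+$ is the open cone of vectors with positive coordinates.

\subsection{The algorithms}

\begin{df}[Expansions]\label{d:expansion}
An \emph{algorithm} consists of an open cone $\Delta\subset\RR^n_+$ and a family $\{M_a\}$ of invertible nonnegative integer matrices with the following property. For each $x\in\Delta$ with rationally independent coordinates, there is exactly one \emph{digit} $a$ such that $M_a^{-1}x\in\Delta$. Iterating, we obtain the \emph{expansion} $a_1,a_2,\dots$ of $x$. We write
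\[
A_k=M_{a_1}\cdots M_{a_k},\qquad x^{(k)}=A_k^{-1}x\in\Delta,
\]
with $A_0=I$. The expansion is \emph{eventually periodic} if there are $k\geq0$ and $p\geq1$ with $a_{j+p}=a_j$ for all $j>k$. It is \emph{purely periodic} if one can take $k=0$.
\end{df}

\begin{df}[The Reverse algorithm]
Here $\Delta=\RR^3_+$, and $M_1,M_2,M_3,M_4$ are respectively
\[
\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\0&1&0\\1&1&1\end{pmatrix},\quad
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
For $i\leq3$, the cone $M_i\RR^3_+$ consists of the positive vectors whose $i$-th coordinate exceeds the sum of the others. The cone $\Gamma=M_4\RR^3_+$ consists of the triangular vectors. These four cones are pairwise disjoint.
\end{df}

\begin{df}[Selmer's division algorithm]
Here $\Delta=\{x_1>\dots>x_n>0\}$, the digits are the integers $a\geq1$, and $M_a=D_a^{-1}$, where
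\[
D_ax=(x_2,\dots,x_n,\ x_1-ax_n),\qquad M_ax=(ax_{n-1}+x_n,\ x_1,\dots,x_{n-1}).
\]
The digit of $x$ is $\lfloor x_1/x_n\rfloor$.
\end{df}

We need one fact from the metric theory. It says that the Rauzy gasket is a null set.

\begin{thm}[see \cite{AS13}]\label{t:gasket}
The set of $x\in\RR^3_+$ whose Reverse expansion is infinite and uses only the digits $1,2,3$ has Lebesgue measure zero.
\end{thm}

Taking the images of this set under the countably many matrices $A_k$, we see that the digit $4$ occurs infinitely often in the expansion of almost every $x$.

\subsection{Perron--Frobenius theory}

A nonnegative square matrix $P$ is \emph{primitive} if some power of it has all entries positive. Equivalently, the directed graph of its nonzero entries is strongly connected, and the lengths of its closed walks have greatest common divisor $1$. The spectral radius $\lambda$ of a primitive matrix is a simple root of its characteristic polynomial and has a positive eigenvector, the \emph{PF eigenvector}. For each positive vector $v$, the sequence $\lambda^{-j}P^jv$ converges to a positive multiple of the PF eigenvector \cite{Sen81}. This gives:

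\begin{lem}\label{l:subspace}
If a subspace is invariant under a primitive matrix $P$ and contains a positive vector, then it contains the PF eigenvector of $P$. \qed
\end{lem}

The next lemma is standard. It is the criterion by which Algom-Kfir and Pfaff prove the weak convergence of Brun's algorithm in \cite[\S4]{AKP15}.

\begin{lem}\label{l:shrink}
Let $B_1,B_2,\dots$ be invertible nonnegative matrices, infinitely many of which equal one matrix $Z$ with positive entries. Then the nested closed cones $B_1\cdots B_k\overline{\RR^n_+}$ intersect in a single ray.
\end{lem}

\begin{proof}
Each $B_k$ maps $\RR^n_+$ into itself without increasing Hilbert's projective metric. By Birkhoff's theorem \cite{Bir57}, the matrix $Z$ maps $\overline{\RR^n_+}\setminus\{0\}$ onto a set of finite diameter and contracts the metric by a factor less than $1$. Hence the projective diameters of the cones tend to zero.
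\end{proof}

\subsection{Bases of number fields}

Let $K\subset\RR$ be a number field of degree $n$. A \emph{basis} is a vector $x\in K^n$ whose coordinates are linearly independent over $\QQ$. When we speak of its expansion, we assume that $x\in\Delta$. Each $x^{(k)}$ is then again a basis.

\begin{lem}\label{l:periodic}
For either algorithm, let $x$ be a basis of $K$ with $a_{j+p}=a_j$ for all $j>k$, and put $P=M_{a_{k+1}}\cdots M_{a_{k+p}}$. Then $Px^{(k)}=\lambda x^{(k)}$ for some $\lambda>0$. Moreover $K=\QQ(\lambda)$, and the characteristic polynomial of $P$ is the minimal polynomial of $\lambda$.
\end{lem}

\begin{proof}
We first check that $P$ is primitive. Inequalities between matrices are entrywise. For Selmer's algorithm $P\geq M_1^p$, and the graph of $M_1$ has a cycle through all $n$ vertices and a cycle of length $n-1$.

For the Reverse algorithm, note that $M_i\geq I$ for $i\leq3$ and that $M_4^2$ is positive. If the period contains $4$, it follows that $P^2$ is positive. Suppose that it does not contain $4$. If it also omitted some $i\leq3$, then the $i$-th coordinate of $x^{(j)}$ would be constant for $j\geq k$, and each step would subtract at least this constant from another coordinate. That cannot continue forever. So $P\geq M_i$ for $i=1,2,3$, and $P$ is positive.

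The cones $P^j\overline{\RR^n_+}$ all contain both $x^{(k)}$ and the PF eigenvector of $P$. By Lemma \ref{l:shrink}, applied to a positive power of $P$, these vectors are proportional. Thus $Px^{(k)}=\lambda x^{(k)}$, where $\lambda$ is the spectral radius. This equation shows that $\lambda\in K$ and that $P$ represents multiplication by $\lambda$ on $K$. Its characteristic polynomial is therefore a power of the minimal polynomial of $\lambda$. Since $\lambda$ is a simple root, the exponent is $1$.
\end{proof}

\begin{df}[Dual basis]
The \emph{dual} of a basis $x$ is the basis $y$ with $\Tr_{K/\QQ}(x_iy_j)=\delta_{ij}$.
\end{df}

For $A\in\GL_n(\QQ)$ the dual of $A^{-1}x$ is $A^Ty$, and for $\lambda\in K^\times$ the dual of $\lambda^{-1}x$ is $\lambda y$. We also have
\begin{equation}\label{e:pairing}
x\cdot y=\sum_i x_iy_i=1 .
\end{equation}
Indeed, let $X$ and $Y$ be the matrices whose columns are the conjugates of $x$ and of $y$. Then $XY^T=I$, so $Y^TX=I$, and \eqref{e:pairing} is a diagonal entry of this identity.

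\begin{df}[Density]\label{d:density}
Fix a basis $\omega$ of $K$, and let $\|g\|$ be the largest absolute value of an entry of a matrix $g$. Put
\[
\mathcal{B}(H)=\{g\in\Mat_n(\ZZ)\mid \|g\|\leq H,\ \det g\neq0,\ g\omega\in\Delta\}.
\]
The \emph{density} of a set of bases is the limit, as $H\to\infty$, of the proportion of $g\in\mathcal{B}(H)$ for which $g\omega$ lies in the set. Upper and lower densities are defined similarly.
\end{df}

Our results hold for every choice of $\omega$. We write
\[
\Omega=\{g\in\GL_n(\RR)\mid\|g\|\leq1,\ g\omega\in\Delta\},
\]
so that $\#\mathcal{B}(H)\sim\vol(\Omega)H^{n^2}$ and $\vol(\Omega)>0$.

\section{Reduced bases}\label{s:reduced}

Sections \ref{s:reduced}--\ref{s:density} concern the Reverse algorithm. Given $x$ with an infinite expansion and a vector $y\in\RR^3$, we write $y^{(k)}=A_k^Ty$. If $y$ is the dual of a basis $x$, then $y^{(k)}$ is the dual of $x^{(k)}$.

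\begin{df}[Reduced basis]
A positive basis of a real cubic field is \emph{reduced} if its dual lies in the cone $\Gamma$ of triangular vectors.
\end{df}

This is the right cone because of the following lemma. It expresses the fact, due to Arnoux and Labb\'e \cite{AL18}, that $\RR^3_+\times\Gamma$ carries a natural extension of the algorithm.

\begin{lem}\label{l:dual}
For each digit $a$ we have $M_a^TM_4=M_4M_a$. Consequently the four cones $M_a^T\Gamma$ are pairwise disjoint subsets of $\Gamma$.
\end{lem}

\begin{proof}
Since $M_4$ is symmetric, the identity says that $M_4M_a$ is symmetric. This is clear for $a=4$. For $a=1$ the rows of $M_4M_a$ are $(0,1,1)$, $(1,1,2)$, $(1,2,1)$. The cases $a=2,3$ follow by permuting coordinates. Thus $M_a^T\Gamma=M_4(M_a\RR^3_+)$, and the cones $M_a\RR^3_+$ are disjoint subsets of $\RR^3_+$.
\end{proof}

\begin{prop}\label{p:Galois}
If a reduced basis has an eventually periodic expansion, then the expansion is purely periodic.
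\end{prop}

\begin{proof}
Let $x$ be the basis and $y$ its dual. Fix a period $p$, and take $k\geq0$ minimal with $a_{j+p}=a_j$ for all $j>k$. By Lemma \ref{l:periodic} we have $x^{(k+p)}=\lambda^{-1}x^{(k)}$ with $\lambda>0$. Passing to duals gives $y^{(k+p)}=\lambda y^{(k)}$.

By Lemma \ref{l:dual}, every $y^{(j)}$ lies in $\Gamma$. If $k\geq1$, then $y^{(k)}\in M_{a_k}^T\Gamma$ and $y^{(k+p)}\in M_{a_{k+p}}^T\Gamma$. These cones therefore meet, and so $a_{k+p}=a_k$. This contradicts the choice of $k$.
\end{proof}

\begin{lem}\label{l:becomesreduced}
Suppose that $4$ occurs infinitely often in the expansion of $x\in\RR^3_+$. Then the cones $A_k\overline{\RR^3_+}$ intersect in the ray through $x$. If moreover $x\cdot y>0$, then $y^{(k)}\in\Gamma$ for all large $k$.
\end{lem}

\begin{proof}
Group the occurrences of $4$ into successive pairs. Each pair gives a block $M_4WM_4$, where $W$ is a possibly empty product of $M_1,M_2,M_3$. By Lemma \ref{l:dual} this block equals $W'M_4^2$, where $W'$ is obtained from $W$ by transposing each factor. After this rewriting, Lemma \ref{l:shrink} applies with $Z=M_4^2$. All of the cones contain $x$, which proves the first statement.

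It follows that the directions of the columns of $A_k$ converge to the direction of $x$. So if $x\cdot y>0$, then $y^{(k)}=A_k^Ty$ is positive for all large $k$. For such a $k$ with $a_{k+1}=4$, we get $y^{(k+1)}=M_4y^{(k)}\in\Gamma$. The later vectors remain in $\Gamma$ by Lemma \ref{l:dual}.
\end{proof}

\begin{rk}\label{r:dense}
For $x$ as in the lemma and $k$ large, $A_k$ is primitive. Its PF eigenvector has the periodic expansion $a_1\cdots a_ka_1\cdots a_k\cdots$, and its direction tends to that of $x$. By Theorem \ref{t:gasket}, the vectors with periodic expansion are therefore dense in $\RR^3_+$. This is the argument of \cite[Theorem D]{AKP15}.
\end{rk}

\section{Periodic expansions at the prime $2$}\label{s:2adic}

We write $|\cdot|_2$ for the $2$-adic absolute value and $\|\cdot\|_2$ for the corresponding maximum norm on $\QQ_2^3$.

\begin{lem}\label{l:mod2}
Let $B$ be a product of the matrices $M_a$ in which $M_4$ occurs $m\geq1$ times. Then $\det B=2^m$. Modulo $2$, the matrix $B$ has rank $2$, and $0$ is a simple root of its characteristic polynomial.
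\end{lem}

\begin{proof}
We have $\det M_4=2$ and $\det M_i=1$ for $i\leq3$. Now work over $\FF_2$, and let $u=(1,1,1)$. For $i\leq3$ the matrix $M_i$ is invertible and fixes $u$, so it acts invertibly on $\FF_2^3/\langle u\rangle$. Also
\[
M_4v=v+(v_1+v_2+v_3)u ,
\]
so $M_4$ kills $u$ and acts as the identity on $\FF_2^3/\langle u\rangle$. Hence $B$ kills $u$ and acts invertibly on the quotient.
\end{proof}

\begin{prop}\label{p:2adic}
Let $x$ be a basis of a real cubic field $K$, with dual $y$. Suppose that its expansion is purely periodic and contains the digit $4$. Then there is an embedding $\iota\colon K\to\QQ_2$ such that, for every $l\geq0$,
\[
\|\iota(y^{(l)})\|_2\leq 2^{-m(l)}\,\|\iota(y)\|_2 ,
\]
where $m(l)$ is the number of $j\leq l$ with $a_j=4$.
\end{prop}

\begin{proof}
Let $p$ be a period, let $P=A_p$, and let $f$ be the characteristic polynomial of $P$. By Lemma \ref{l:mod2} and Hensel's lemma, $f(t)=(t-\mu)h(t)$ with $\mu\in2\ZZ_2$, with $h\in\ZZ_2[t]$, and with $h(0)$ a unit. Hence $|\mu|_2=|\det P|_2$.

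By Lemma \ref{l:periodic}, we have $Px=\lambda x$, where $K=\QQ(\lambda)$ and $f$ is the minimal polynomial of $\lambda$. So there is an embedding $\iota\colon K\to\QQ_2$ with $\iota(\lambda)=\mu$. Dualizing $P^{-1}x=\lambda^{-1}x$ gives $P^Ty=\lambda y$. Thus $w=\iota(y)$ satisfies $P^Tw=\mu w$.

Given $l$, choose $j$ with $jp\geq l$. Then $P^j=A_lC$ for an integer matrix $C$, and $C^TA_l^Tw=\mu^jw$. Multiplying by the adjugate of $C^T$, which is an integer matrix, we obtain
\[
|\det C|_2\,\|A_l^Tw\|_2\leq|\mu|_2^{\,j}\,\|w\|_2=|\det A_l|_2\,|\det C|_2\,\|w\|_2 .
\]
Since $A_l^Tw=\iota(y^{(l)})$ and $\det A_l=2^{m(l)}$, the proposition follows.
\end{proof}

\begin{thmA}
Let $K\subset\RR$ be a cubic field that does not embed in $\QQ_2$. Let $x$ be a basis of $K$ such that both $x$ and its dual basis for the trace form are triangular. Then the Reverse expansion of $x$ is not eventually periodic. In particular, this holds for $x=(1,\sqrt[3]{2},\sqrt[3]{4})$.
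\end{thmA}

\begin{proof}
The hypotheses say that $a_1=4$ and that $x$ is reduced. If the expansion were eventually periodic, it would be purely periodic by Proposition \ref{p:Galois}. Proposition \ref{p:2adic} would then give an embedding of $K$ in $\QQ_2$.

Let $\theta=\sqrt[3]{2}$. The field $\QQ(\theta)$ does not embed in $\QQ_2$, since a cube root of $2$ has valuation $1/3$. As $\Tr(\theta^{\pm1})=\Tr(\theta^{\pm2})=0$, the dual of $(1,\theta,\theta^2)$ is $\frac13(1,\theta^{-1},\theta^{-2})$. This is a positive multiple of $(\theta^2,\theta,1)$. Both vectors are triangular because $\theta^2<2<1+\theta$.
\end{proof}

\section{Periodic bases have density zero}\label{s:density}

We use the following elementary form of equidistribution. Let $\mathbf m$ be the Haar probability measure on the additive group $\Mat_3(\ZZ_2)$.

\begin{lem}\label{l:equi}
Let $U\subset\Mat_3(\RR)$ be bounded and let $F\subset\Mat_3(\ZZ_2)$. Suppose that both have boundary of measure zero. Then
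\[
\#\{g\in\Mat_3(\ZZ)\mid g/H\in U,\ g\in F\}=\big(\vol(U)\,\mathbf m(F)+o(1)\big)H^9 .
\]
\end{lem}

\begin{proof}
If $F$ is a residue class modulo a power of $2$, this is the count of the points of a translated lattice in $HU$. A general $F$ lies between two finite unions of residue classes whose measures are arbitrarily close.
\end{proof}

\begin{thmB}
In every real cubic field, the positive bases whose Reverse expansion is eventually periodic have density zero.
\end{thmB}

\begin{proof}
Let $\omega^*$ be the dual of $\omega$. For $g\in\GL_3(\RR)$ put $x=g\omega$ and $y=(g^T)^{-1}\omega^*$. Then $x\cdot y=1$ by \eqref{e:pairing}, and $y$ is the dual of $x$ when $g$ is rational. Fix an integer $m\geq1$.

\smallskip
\textbf{Step 1: Real conditions.}
A \emph{datum} $d$ consists of integers $0\leq k<l$ and digits $a_1,\dots,a_l$ such that $a_l=4$ and exactly $m$ of $a_{k+1},\dots,a_l$ equal $4$. It determines matrices $A_0,\dots,A_l$. Let $\Omega_d$ be the set of $g\in\Omega$ satisfying
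\[
A_l^{-1}x\in\RR^3_+,\qquad A_k^Ty\in\Gamma,\qquad A_j^Ty\notin\Gamma\ \text{ for }0\leq j<k .
\]
These conditions are unchanged by positive scaling of $g$. They are semialgebraic, so $\Omega_d$ has boundary of measure zero.

The first condition says that the expansion of $x$ begins with $a_1,\dots,a_l$. The others say that $k$ is the first index with $y^{(k)}\in\Gamma$. The index $l$ is then the position of the $m$-th digit $4$ after $k$. Hence the sets $\Omega_d$ are pairwise disjoint. Since $g\mapsto g\omega$ is a linear surjection, Theorem \ref{t:gasket} and Lemma \ref{l:becomesreduced} show that they cover almost all of $\Omega$.

\smallskip
\textbf{Step 2: $2$-adic conditions.}
Fix $d$, and let $g\in\mathcal B(H)$ with $g/H\in\Omega_d$. Suppose that the expansion of $x$ is eventually periodic. The basis $x^{(k)}$ is reduced, so its expansion is purely periodic by Proposition \ref{p:Galois}. Applying Proposition \ref{p:2adic} to $x^{(k)}$, we find an embedding $\iota\colon K\to\QQ_2$ with
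\begin{equation}\label{e:small}
\|A_l^T\iota(y)\|_2\leq2^{-m}\|A_k^T\iota(y)\|_2\leq2^{-m}\|\iota(y)\|_2 .
\end{equation}

For a nonzero $w\in\QQ_2^3$, let $[w]\in\PP^2(\ZZ/2^m\ZZ)$ be the point obtained by scaling $w$ to have norm $1$ and reducing modulo $2^m$. By Lemma \ref{l:mod2}, the Smith normal form of $A_l^T$ over $\ZZ_2$ is $\mathrm{diag}(1,1,2^{m'})$ for some $m'\geq m$. So the kernel of $A_l^T$ modulo $2^m$ defines a single point $\xi_d\in\PP^2(\ZZ/2^m\ZZ)$. Inequality \eqref{e:small} says that $[\iota(y)]=\xi_d$. Therefore $g$ belongs to
\[
F_d=\bigcup_{\iota\colon K\to\QQ_2}\big\{g\in\Mat_3(\ZZ_2)\ \big|\ \det g\neq0,\ [(g^T)^{-1}\iota(\omega^*)]=\xi_d\big\}.
\]

The boundary of $F_d$ lies in the null set $\{\det g=0\}$. Left multiplication by $\GL_3(\ZZ_2)$ preserves $\mathbf m$, and this group acts transitively on the $7\cdot4^{m-1}$ points of $\PP^2(\ZZ/2^m\ZZ)$. So for each $\iota$, the point $[(g^T)^{-1}\iota(\omega^*)]$ is uniformly distributed with respect to $\mathbf m$. There are at most three embeddings $\iota$, and thus
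\[
\mathbf m(F_d)\leq\frac{3}{7\cdot4^{m-1}}<4^{1-m}.
\]

\smallskip
\textbf{Step 3: Counting.}
Given $\varepsilon>0$, choose finitely many data whose sets $\Omega_d$ have total volume at least $(1-\varepsilon)\vol(\Omega)$. Apply Lemma \ref{l:equi} to each pair $(\Omega_d,F_d)$, and to the rest of $\Omega$ with no $2$-adic condition. It follows that the bases with eventually periodic expansion have upper density at most $\varepsilon+4^{1-m}$. Both $\varepsilon$ and $m$ were arbitrary.
\end{proof}

\section{Selmer's division algorithm}\label{s:Selmer}

From now on $n\geq4$, and expansions are taken with respect to Selmer's division algorithm. Put $\nu=1$ if $n$ is even and $\nu=2$ if $n$ is odd.

\subsection{Positivity of the inverse matrices}

Let $S$ be the diagonal matrix with entries $(-1)^i$, for $1\leq i\leq n$, and let $E_a=-SD_aS$. Then
\begin{equation}\label{e:E}
E_aw=\big(w_2,\dots,w_n,\ (-1)^nw_1+aw_n\big).
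\end{equation}
On $\Lambda^2\RR^n$ we use the coordinates $p_{ij}(w\wedge w')=w_iw'_j-w_jw'_i$, for $i<j$. The next lemma is a discrete instance of a known property of delay equations with monotone feedback, for which either the odd or the even exterior powers are positive \cite{MN13}.

\begin{lem}\label{l:compound}
Every nonempty product of the matrices $\Lambda^\nu E_a$, with $a\geq1$, is nonnegative and primitive.
\end{lem}

\begin{proof}
It suffices to show that $\Lambda^\nu E_a\geq\Lambda^\nu E_1\geq0$ and that $\Lambda^\nu E_1$ is primitive. If $n$ is even, the inequalities are visible in \eqref{e:E}, and the graph of $E_1$ is an $n$-cycle together with a loop.

Let $n$ be odd. By \eqref{e:E}, the matrix $\Lambda^2E_a$ sends $(p_{ij})$ to $(p'_{ij})$, where
\[
p'_{ij}=p_{i+1,j+1}\quad(j<n),\qquad p'_{in}=p_{1,i+1}+a\,p_{i+1,n},
\]
with the convention $p_{nn}=0$. This gives the inequalities. Regard the indices as two-element subsets of $\ZZ/n\ZZ$. The graph of $\Lambda^2E_1$ has all the edges $\{i,j\}\to\{i+1,j+1\}$, and also the edges $\{i,n\}\to\{i+1,n\}$ for $1\leq i\leq n-2$. In particular it contains the cycle
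\[
\{1,n\}\to\{2,n\}\to\dots\to\{n-1,n\}\to\{n,1\}
\]
of length $n-1$. Edges of the first kind place every vertex on a closed walk of length $n$ that meets this cycle. Hence $\Lambda^2E_1$ is primitive.
\end{proof}

\begin{df}[Alternating subspace]
A subspace $V\subset\RR^n$ is \emph{alternating} if $\Lambda^\nu(SV)$ contains a vector all of whose coordinates are positive. For even $n$ this means that $V$ contains a vector whose coordinates strictly alternate in sign.
\end{df}

\begin{lem}\label{l:alternating}
\begin{enumerate}
\item If $V$ is alternating, then so is $D_aV$ for every $a\geq1$.
\item Let $Q$ be a nonempty product of the matrices $D_a$. Then any two $Q$-invariant alternating subspaces have nonzero intersection.
\end{enumerate}
\end{lem}

\begin{proof}
We have $SD_aV=E_aSV$, and an invertible nonnegative matrix sends positive vectors to positive vectors. This proves (1).

For (2), write $SQS=\pm E$, where $E$ is a product of the matrices $E_a$. If $V$ and $V'$ are $Q$-invariant and alternating, then $\Lambda^\nu(SV)$ and $\Lambda^\nu(SV')$ are invariant under the primitive matrix $\Lambda^\nu E$. By Lemma \ref{l:subspace}, both contain its PF eigenvector. But if $V\cap V'=0$, then $\Lambda^\nu(SV)\cap\Lambda^\nu(SV')=0$.
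\end{proof}

\subsection{Conjugates of a basis}

Let $x$ be a basis of $K$, and let $\Sigma$ be a set of embeddings $K\to\CC$ that is closed under complex conjugation. Define $V_\Sigma(x)\subset\RR^n$ to be the span of the real and imaginary parts of the vectors $\sigma(x)$, for $\sigma\in\Sigma$. The $n$ conjugates of a basis are linearly independent over $\CC$. So $V_\Sigma(x)$ has dimension $|\Sigma|$, and pairwise disjoint sets of embeddings give independent subspaces. For $A\in\GL_n(\QQ)$ we have $V_\Sigma(Ax)=AV_\Sigma(x)$.

\begin{prop}\label{p:trap}
Let $\Sigma$ and $\Sigma'$ be disjoint sets of embeddings, each closed under complex conjugation. If $V_\Sigma(x)$ and $V_{\Sigma'}(x)$ are both alternating, then the expansion of $x$ is not eventually periodic.
\end{prop}

\begin{proof}
Suppose that it is, and take $k$, $P$ and $\lambda$ as in Lemma \ref{l:periodic}. Since $A_k^{-1}$ is a product of the matrices $D_a$, Lemma \ref{l:alternating}(1) shows that $V_\Sigma(x^{(k)})$ and $V_{\Sigma'}(x^{(k)})$ are alternating. For every embedding $\sigma$ we have $P\sigma(x^{(k)})=\sigma(\lambda)\sigma(x^{(k)})$. So both subspaces are invariant under $P$, and hence under $P^{-1}$, which is a product of the matrices $D_a$. Their intersection is zero, contrary to Lemma \ref{l:alternating}(2).
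\end{proof}

\begin{rk}\label{r:example}
Let $\alpha>1$ be an algebraic number of even degree $n$ with two negative real conjugates, for instance $\sqrt2+\sqrt3$. The two corresponding conjugates of $(\alpha^{n-1},\dots,\alpha,1)$ alternate in sign. So the expansion of this basis is not eventually periodic.
\end{rk}

\begin{thmC}
Let $K\subset\RR$ be a number field of degree $n\geq4$. The bases of $K$ whose expansion by Selmer's division algorithm is not eventually periodic have positive lower density. If $n$ is even, they have density one.
\end{thmC}

\begin{proof}
Complex conjugation divides the $n-1$ embeddings other than the inclusion into orbits of size $1$ or $2$. If $n$ is even, then $n-1\geq3$, so there are at least two orbits. If $n$ is odd, then $n-1\geq4$ is even, so the orbits can be combined into at least two sets of size $2$. In both cases there are disjoint sets $\Sigma$ and $\Sigma'$ of size at least $\nu$, closed under conjugation and not containing the inclusion.

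Choose independent vectors $v_1,\dots,v_\nu\in V_\Sigma(\omega)$ and $v'_1,\dots,v'_\nu\in V_{\Sigma'}(\omega)$. Let $U$ be the set of $g\in\Mat_n(\RR)$ such that $g\omega\in\Delta$ and such that
\[
Sgv_1\wedge\dots\wedge Sgv_\nu\qquad\text{and}\qquad Sgv'_1\wedge\dots\wedge Sgv'_\nu
\]
have positive coordinates. This is an open cone. The vector $\omega$, the $v_i$ and the $v_i'$ are linearly independent, so their images under $g$ can be prescribed freely. Take any $g\omega\in\Delta$, take $Sgv_1=Sgv_1'=(1,\dots,1)$, and if $\nu=2$ take $Sgv_2=Sgv_2'=(1,2,\dots,n)$. This shows that $U$ is nonempty.

Singular matrices form a null set, so $U\cap\Omega$ contains an open ball. Hence the proportion of $g\in\mathcal B(H)$ that lie in $U$ is bounded away from zero for large $H$. For each such $g$, Proposition \ref{p:trap} applies to $g\omega$. This proves the first statement. The second is Proposition \ref{p:even} below.
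\end{proof}

\section{Appendix: Fields of even degree}

Assume that $n\geq4$ is even. We show that the hypothesis of Proposition \ref{p:trap} almost always holds after finitely many steps. The averaging argument in the next lemma is the classical one for the convergence of the Jacobi--Perron algorithm; see \cite{Sch00}.

\begin{lem}\label{l:functional}
For every sequence $a_1,a_2,\dots$ of positive integers there is a nonzero linear form $\ell$ on $\RR^n$ with the following property. If $\ell(w)\neq0$, then for all large $j$ the coordinates of $E_{a_j}\cdots E_{a_1}w$ are nonzero and of one sign.
\end{lem}

\begin{proof}
Extend $w=(w_1,\dots,w_n)$ to a sequence by $w_{j+n}=w_j+a_jw_{j+n-1}$. Then $E_{a_j}\cdots E_{a_1}w=(w_{j+1},\dots,w_{j+n})$. Let $(q_j)$ be the sequence obtained in this way from $(1,\dots,1)$. It is positive and nondecreasing. The ratios $\rho_j=w_j/q_j$ satisfy
\[
\rho_{j+n}=t_j\rho_{j+n-1}+(1-t_j)\rho_j,\qquad t_j=\frac{a_jq_{j+n-1}}{q_j+a_jq_{j+n-1}}\in[\tfrac12,1).
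\]
Let $I_j$ be the smallest interval containing $\rho_{j+1},\dots,\rho_{j+n}$. These intervals are nested. For $0\leq i\leq n-1$, induction shows that $\rho_{j+n+i}$ is a convex combination of $\rho_{j+1},\dots,\rho_{j+n}$ in which $\rho_{j+n}$ has weight at least $2^{-i}$. Therefore $|I_{j+n-1}|\leq(1-2^{1-n})|I_j|$, and $\ell(w)=\lim_j\rho_j$ exists. The function $\ell$ is linear, takes the value $1$ at $(1,\dots,1)$, and has the stated property.
\end{proof}

\begin{prop}\label{p:even}
In a real number field of even degree $n\geq4$, the bases whose expansion is not eventually periodic have density one.
\end{prop}

\begin{proof}
Keep the vectors $v_1,v_1'$ from the proof of Theorem C. Let $W$ be the set of $g\in\GL_n(\RR)$ for which there are digits $a_1,\dots,a_k$ such that
\begin{enumerate}
\item $A_j^{-1}g\omega\in\Delta$ for $0\leq j\leq k$, and
\item the coordinates of $A_k^{-1}gv_1$ strictly alternate in sign, and so do those of $A_k^{-1}gv_1'$.
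\end{enumerate}
This is an open cone. If $g\in W$ is an integer matrix and $x=g\omega$, then Proposition \ref{p:trap} applies to $x^{(k)}$. So the expansion of $x$ is not eventually periodic.

Almost every $x\in\Delta$ has an infinite expansion, and hence a linear form $\ell_x$ as in Lemma \ref{l:functional}. We have $SA_k^{-1}=\pm E_{a_k}\cdots E_{a_1}S$. So an invertible $g$ with $g\omega=x$ lies in $W$ as soon as $\ell_x(Sgv_1)$ and $\ell_x(Sgv_1')$ are nonzero. The linear map $g\mapsto(g\omega,gv_1,gv_1')$ is surjective, so by Fubini's theorem $W$ contains almost every point of $\Omega$. Since $W$ is open, finite unions of boxes contained in $W\cap\Omega$ have volume arbitrarily close to $\vol(\Omega)$. Hence the proportion of $g\in\mathcal B(H)$ lying in $W$ tends to $1$.
\end{proof}

\end{document}
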